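\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Map}{Map}
\newcommand{\G}{\Gamma}
\newcommand{\sph}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\NS}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\sq}{\mathbin{\square}}

\title{Isomorphisms of invariant sphere complexes of an infinite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hill, Kopreski, Rechkin, Shaji and Udall showed that isomorphisms between the sphere complexes of locally finite graphs are induced by diffeomorphisms of doubled handlebodies. In rank at least two, with any space of ends, we prove the same for every full subcomplex that is invariant under compactly supported diffeomorphisms and either contains a nonseparating sphere, or is connected and contains no sphere with a simply connected side. For complexes without such spheres, connectedness is also necessary.
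\end{abstract}

\maketitle

\section{Introduction}

To a locally finite, connected graph $\G$ one associates a doubled handlebody $M_\G$, its sphere complex $\sph(M_\G)$, and the mapping class group $\Map(\G)$ of Algom-Kfir--Bestvina \cite{AB}. Hill--Kopreski--Rechkin--Shaji--Udall \cite[Theorem 1.1]{HKRSU} proved that isomorphisms of sphere complexes are induced by diffeomorphisms. We show that a small part of the sphere complex, often a single orbit of spheres, is enough.

A nonempty full subcomplex $\A\subset\sph(M_\G)$ is \emph{invariant} if it is preserved by all compactly supported diffeomorphisms. A sphere is \emph{planar} if it separates and has a simply connected side. An invariant complex is \emph{admissible} if it contains a nonseparating sphere, or if it is connected and contains no planar sphere.

\begin{theorem}\label{thm:main}
Let $\G,\G'$ be locally finite connected graphs of rank at least two, possibly infinite, and let $\A\subset\sph(M_\G)$ and $\A'\subset\sph(M_{\G'})$ be admissible. Then every isomorphism $f:\A\to\A'$ is induced by a diffeomorphism $M_\G\to M_{\G'}$. Moreover,
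\begin{enumerate*}[label=(\roman*)]
\item if such an $f$ exists, then $\G$ and $\G'$ are proper homotopy equivalent, and
\item unless $\G$ is finite of rank two, $\Aut(\A)$ is isomorphic as a topological group to the stabilizer of $\A$ in $\Map(\G)$.
\end{enumerate*}
\end{theorem}

We do not assume that $\A$ and $\A'$ consist of spheres of the same topological types. The whole sphere complex is admissible, so in rank at least two we recover the theorem of \cite{HKRSU}, which our proof does not use. Other admissible complexes are spanned by the nonseparating spheres, by the spheres that separate the two ends of the ladder graph, and by the spheres bounding a compact submanifold of rank $k\geq1$ when $\G$ has rank at least $2k+1$ (see Lemma~\ref{lem:components}). For the one-ended graph of infinite rank, every invariant complex is admissible.

In the absence of planar spheres the hypothesis is optimal.

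\begin{theorem}\label{thm:sharp}
Let $\G$ have rank at least two, and let $\A\subset\sph(M_\G)$ be an invariant complex without planar spheres. Then all automorphisms of $\A$ are induced by diffeomorphisms if and only if $\A$ is connected.
\end{theorem}

This decides rigidity for every invariant complex when all ends of $\G$ are accumulated by loops, since there are then no planar spheres. With planar spheres, connectedness does not suffice (Section~\ref{sec:planar}). We can nevertheless treat the complex of all separating spheres.

\begin{theorem}\label{thm:sep}
If $\G,\G'$ have rank at least three, then every isomorphism between the complexes of separating spheres of $M_\G$ and $M_{\G'}$ is induced by a diffeomorphism.
\end{theorem}

An admissible complex need not contain a pants decomposition, or even a triangle, so the dual graphs used in \cite{HKRSU} are unavailable. Instead we fix a separating vertex $b$ and study the subsets of its link that miss a sphere crossing $b$. The maximal such subsets detect the disks with boundary on $b$. These disks are the lifts of spheres to the universal cover of a capped-off side of $b$, and from them we rebuild that side.

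\subsection{Motivation}

Ivanov's metaconjecture \cite{Iv} predicts that any sufficiently rich object naturally attached to a surface has the extended mapping class group as its symmetry group. Brendle--Margalit \cite{BM} confirmed this for a large class of complexes on closed surfaces. Theorems~\ref{thm:main} and~\ref{thm:sharp} say what ``sufficiently rich'' means for complexes of nonplanar spheres: it means connected.

For finite graphs of rank at least three, rigidity was proved by Aramayona--Souto \cite{AS} for the sphere complex, by Pandit \cite{Pa} for the nonseparating sphere complex, and by Horbez--Wade \cite{HW} for a subgraph of the latter. For infinite graphs, the earlier results that we know concern the whole sphere complex. They are \cite{HKRSU} and, for trees, the theorem of Branman--Lyman \cite{BrL}.

Several of our tools come from earlier work. Section~\ref{sec:nonsep} cuts the manifold down to a simply connected piece, as Bering--Leininger \cite{BL} do, and recovers the ends of that piece from its cuts, in the spirit of \cite{BrL}. The lines of Section~\ref{sec:proof} are modeled on Dowling geometries \cite{Do}. The use of a generating set to propagate a local statement is a trick of Putman \cite{Pu}.

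We do not treat rank at most one. Apart from Theorem~\ref{thm:sep}, we also leave open the classification of rigid complexes that contain planar spheres but no nonseparating ones.

\subsection{Outline of paper}

Section~\ref{sec:prelim} describes spheres, disks and slides through the ends of the universal cover. Section~\ref{sec:nonsep} treats complexes that contain a nonseparating sphere. For the remaining complexes, we recognize disks combinatorially in Section~\ref{sec:traces} and build the diffeomorphism in Section~\ref{sec:proof}. Section~\ref{sec:sharp} proves Theorems~\ref{thm:sharp} and~\ref{thm:sep}.

\section{Preliminaries}\label{sec:prelim}

The manifold $M_\G$ is the double of a regular neighborhood of a proper embedding of $\G$ in $\mathbb R^3$. The \emph{rank} of a manifold is the rank of its fundamental group. Throughout, $M=M_\G$ and $M'=M_{\G'}$ have rank at least two. We write $M_{n,s}$ for the connected sum of $n$ copies of $S^2\times S^1$ with $s$ open balls removed, and call $M_{0,3}$ a \emph{pair of pants}.

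\subsection{Spheres, pieces and walls}

An embedded sphere is \emph{essential} if it does not bound a ball and is not parallel to a boundary component or an isolated end. The vertices of $\sph(M)$ are the isotopy classes of essential spheres, and the simplices are the finite sets that can be realized disjointly. Two spheres \emph{miss} each other if they can be made disjoint, and \emph{cross} otherwise. A nonempty set of spheres is \emph{indecomposable} if it is connected under the crossing relation. Its \emph{factors} are its maximal indecomposable subsets.

A \emph{sphere system} is a locally finite family of disjoint, nonisotopic essential spheres. Cutting along it produces \emph{pieces}, whose interiors are again doubled handlebodies. A \emph{cut system} is a system with just one piece, which is simply connected.

For a piece $V$, let $\Omega(V)$ be the end space of the universal cover of its interior. Each lifted boundary sphere is an isolated point of $\Omega(V)$. A lift of an embedded sphere that does not bound a ball divides $\Omega(V)$ into two nonempty clopen \emph{half-spaces}. We call this partition a \emph{wall} of the sphere. Two walls \emph{cross} if all four intersections of their half-spaces are nonempty.

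Given a side of a sphere and a loop based there and missing the sphere, the associated \emph{slide} is the diffeomorphism that drags the sphere around the loop. It is supported near the sphere and the loop. We use the following known results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Two spheres are isotopic if and only if they share a wall. Two spheres can be isotoped so that two lifts meet exactly when their walls cross, and then in one circle. Finitely many spheres that pairwise miss can be realized disjointly and in normal form with respect to a given pants decomposition \cite{La,Ha,Ga,GP}.
\item\label{F2} The link of a sphere system is the join of the sphere complexes of its pieces \cite[Section 2.1]{HKRSU}.
\item\label{F3} The manifolds $M_\G,M_{\G'}$ are diffeomorphic if and only if $\G,\G'$ are proper homotopy equivalent. For trees, every homeomorphism of end spaces is induced by a diffeomorphism \cite[Section 3]{Ud}.
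\item\label{F4} Modulo sphere twists, the mapping class group of $M_{n,s}$ relative to the boundary is the group of homotopy classes of self-equivalences of a rank $n$ graph relative to $s$ marked points \cite[Proposition 1]{HV}. Fix a cut system and a dual basis of loops. By Nielsen's theorem this group is generated by inversions of basis loops and by \emph{elementary slides}, in which a boundary sphere, or one side of a sphere of the cut system, slides along a basis loop that misses it.
\item\label{F5} The group $\Map(\G)$ acts on $\sph(M)$ with the same image as the diffeomorphism group. Unless $M\cong M_{2,0}$, the action is faithful and the topology of $\Map(\G)$ is the permutation topology \cite[Theorem 1.1 and Proposition 7.1]{Ud}. This topology is Polish \cite{AB}.
\end{enumerate}

Some sources for \ref{F1} treat only closed manifolds. The general case follows because finitely many spheres lie in a compact piece, which is also a piece of a closed doubled handlebody. For the same reason, the usual change of coordinates principle holds for compactly supported diffeomorphisms. In particular, they act transitively on nonseparating spheres.

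A diffeomorphism of $V$ is \emph{trivial} if it has a lift that commutes with the deck group and fixes $\Omega(V)$ pointwise. Trivial diffeomorphisms fix every sphere. Sphere twists are trivial, and so is the reflection of the double, which lets us adjust orientations freely. A diffeomorphism that is trivial on both sides of a separating sphere is trivial.

By \ref{F1}, the spheres of a simply connected piece are the \emph{cuts} of its end space: the partitions into two clopen sets with at least two points each. We name a cut by either of its parts.

\begin{lemma}\label{lem:cuts}
Let $V$ be a piece of positive rank.
\begin{enumerate}[label=(\roman*)]
\item The walls of nonseparating spheres separate the points of $\Omega(V)$.
\item Every separating sphere of $V$ crosses a nonseparating sphere of $V$.
\item Two separating spheres that miss the same nonseparating spheres are equal.
\end{enumerate}
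\end{lemma}

\begin{proof}
Let $\sigma$ be a cut system of $V$, let $X=\Omega(V\setminus\sigma)$, and let $d^\pm\in X$ be the two sides of some $d\in\sigma$. For each nonempty proper clopen set $S\subset X\setminus\{d^\pm\}$, the cut $d_S=S\cup\{d^+\}$ is nonseparating in $V$. Two points of $\Omega(V)$ not separated by a wall of $\sigma$ belong to one lift of $V\setminus\sigma$, so a wall of some $d_S$ separates them. This proves (i).

A separating sphere misses some cut system $\sigma$, and is then a cut $U\subset X\setminus\{d^\pm\}$. It crosses $d_S$ exactly when $S$ splits $U$, which gives (ii). In (iii), the second sphere is also such a cut $U^*$. If $p\in U\setminus U^*$, then a small clopen neighborhood of $p$ splits $U$ but not $U^*$. Hence $U\subset U^*$, and by symmetry $U=U^*$.
\end{proof}

\subsection{Disks, loops and slides}\label{sec:disks}

Let $V$ be a piece of positive rank with a boundary sphere $y$. We base $\pi_1V$ at $y$, fix a lift $\tilde y$, and write $\hat V$ for $V$ with $y$ capped by a ball. For $c\in\sph(V)$, let $W_c$ be the piece of $V\setminus c$ adjacent to $y$. We call $c$ \emph{large} if $\pi_1W_c\neq\pi_1V$. Thus $c$ is large when it is nonseparating or its side away from $y$ has positive rank.

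A \emph{loop} is a nontrivial element $w\in\pi_1V$, and $c$ \emph{misses} $w$ if $w\in\pi_1W_c$. A \emph{disk} is an isotopy class of properly embedded disks with boundary on $y$ that are not parallel into $y$. Surgery on a disk $D$ gives two spheres $d_1,d_2$, possibly peripheral, that bound a pair of pants with $y$. Their half-spaces $D_1,D_2$ partition $\Omega(V)\setminus\{\tilde y\}$. An \emph{orientation} of $D$ is an ordering of these. A sphere \emph{misses} $D$ if it misses $d_1$ and $d_2$.

Capping $D$ gives a sphere of $\hat V$ through the base point, and hence a wall of $\hat V$. Conversely, any wall can be dragged to the base point. Unless $V\cong M_{1,1}$, this identifies the disks of $V$ with the walls of $\hat V$. The group $\pi_1V$ then acts freely on disks, and this action is induced by the slides of $y$.

\begin{lemma}\label{lem:disks}\leavevmode
\begin{enumerate}[label=(\roman*)]
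\item A diffeomorphism of $(V,y)$ that fixes every oriented nonseparating disk is trivial. If $V\not\cong M_{1,1}$, orientations may be ignored.
\item A large separating sphere $c$ is determined by the set of nonseparating disks that it misses, provided this set is nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the lift fixing $\tilde y$. A map that fixes two distinct noncrossing walls preserves their half-spaces, which justifies the second sentence. By Lemma~\ref{lem:cuts}(i) the lift fixes $\Omega(\hat V)$ pointwise. It therefore commutes with the deck group, and so fixes all lifts of $y$.

(ii) The disks in question are the nonseparating walls in the base lift of $\hat W_c$. Apply Lemma~\ref{lem:cuts}(i) to $\hat W_c$. The maximal subsets of $\Omega(\hat V)$ that have more than one point and are split by none of these walls are the half-spaces beyond the lifts of $c$ bounding this lift. Each is the half-space $D_2$ of a disk with $d_2=c$.
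\end{proof}

Now let $b$ be a nonplanar separating sphere of $M$, with sides $P,Q$, and fix a lift $\tilde b$. Then $\pi_1M=A*B$, where $A=\pi_1P$ and $B=\pi_1Q$. Let $H\subset\Omega(M)$ be the half-space of $\tilde b$ on the side of $Q$. Its $A$-translates are pairwise disjoint, and an oriented disk $D$ in $Q$ gives a partition $H=D_1\sqcup D_2$. For $\gamma\in A$, sliding $d_2$ along $\gamma$ takes $b$ to the sphere
\[
b(D,\gamma)\quad\text{with half-space}\quad D_1\sqcup\gamma D_2 .
\]
If $\gamma\ne1$, exactly two walls of this sphere cross $\tilde b$, namely $D_1\sqcup\gamma D_2$ and $\gamma^{-1}D_1\sqcup D_2$. Hence $b(D,\gamma)$ determines $(D,\gamma)$, up to simultaneously reversing $D$ and inverting $\gamma$. Exchanging $P$ and $Q$ defines $b(E,w)$ for a disk $E$ in $P$ and $w\in B$.

\begin{lemma}\label{lem:trace}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $c\in\sph(Q)$ and $\gamma,w\neq1$. Then $c$ misses $b(D,\gamma)$ if and only if it misses $D$, and $c$ misses $b(E,w)$ if and only if it misses $w$.
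\item If $b'$ crosses $b$, then there is a disk or primitive loop in $Q$ that misses every $c\in\sph(Q)$ missing $b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $c$ misses the disk or loop, then the slide can be supported away from $c$. Otherwise some half-space $C\subset H$ of $c$ meets both $D_1$ and $D_2$, respectively contains $w(E_1\sqcup E_2)$. Then $C$ crosses $D_1\sqcup\gamma D_2$, respectively $E_1\sqcup wE_2$.

(ii) Let $\tilde b'$ cross $\tilde b$. If $c$ misses $b'$, then $\tilde b'$ splits no half-space $C\subset H$ of $c$. If $\tilde b'$ crosses no $w\tilde b$ with $1\ne w\in B$, then by \ref{F1} it meets the base lift of $Q$ in a disk, and every such $c$ misses this disk. If $\tilde b'$ crosses $w\tilde b$, then $w\tilde b$ lies beyond no lift of $c$, so $w\in\pi_1W_c$. As $\pi_1W_c$ is a free factor, it contains the smallest free factor containing $w$. Any primitive element of the latter is as required.
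\end{proof}

A vertex $b$ of an invariant complex has a \emph{finite flip} if there is a vertex $b'$ crossing $b$ such that only finitely many vertices cross $b$ and miss all common neighbors of $b$ and $b'$.

\begin{corollary}\label{cor:flip}
A nonplanar separating vertex with indecomposable link has no finite flip.
\end{corollary}

\begin{proof}
The link lies in one side $Q$. Apply Lemma~\ref{lem:trace}, and use the spheres $b(D,\gamma^j)$ or $b(E,w^j)$ with $j\neq0$.
\end{proof}

\subsection{Orbits fill pieces}

\begin{lemma}\label{lem:push}
Let $V,y$ be as above and let $c\in\sph(V)$ be large. Write $c_\gamma$ for its image under the slide of $y$ along $\gamma\in\pi_1V$.
\begin{enumerate}[label=(\roman*)]
\item If $V\not\cong M_{1,1}$ and $e_1,e_2\in\sph(V)$ are large, then some $c_\gamma$ crosses both.
\item If $c$ separates $V$ and $e\in\sph(M)$ crosses $y$, then some $c_\gamma$ crosses $e$.
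\end{enumerate}
\end{lemma}

\begin{proof}
The spheres $c_\gamma$ and $c$ agree in $\hat V$. The slide replaces the base lift $\tilde W_c$ of $\hat W_c$ by $\gamma\tilde W_c$.

(i) Choose $g\in\pi_1V$ whose homology class lies in none of the proper summands $H_1(W_c)$, $H_1(W_{e_1})$, $H_1(W_{e_2})$. Its attracting and repelling points $g^\pm\in\Omega(\hat V)$ are then not ends of the base lifts of these pieces. So $g^-$ lies in a half-space $C$ beyond a boundary wall of $\tilde W_c$, and $g^+$ lies in a half-space $C_i$ beyond a boundary wall of $\tilde W_{e_i}$. The point $g^+$ is not isolated, so for large $j$ the complement of $g^jC$ is properly contained in both $C_i$. Then $g^jC$ and $C_i$ meet, and neither contains the other. The corresponding half-spaces of $c_{g^j}$ and $e_i$ in $\Omega(V)$ both omit $\tilde y$, so they cross.

(ii) Let $T$ be the tree dual to the lifts of $c$ in the universal cover of $V$, and let $o$ be the vertex containing $\tilde y$. Then $T$ is also dual to $c_\gamma$. For $c_\gamma$, the boundary sphere $g\tilde y$ is located at $g\gamma o$, while every other point of $\Omega(V)$ keeps its location in $T\cup\partial T$.

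Let $\tilde e$ cross $\tilde y$. It separates two points $p,q\in\Omega(M)$ on the side of $\tilde y$ containing the lift of $V$. It suffices to find $v=\gamma o$ from which $p$ and $q$ are located in the same direction, for the wall of $c_\gamma$ in that direction then crosses $\tilde e$. Each location is either independent of $v$, or is $gv$ for a fixed $g\neq1$. In the second case the direction from $v$ to $gv$ points toward the axis or fixed vertex of $g$, provided $v$ is not on it. So any $v$ outside the convex hull of two given points or lines will do. This hull is locally finite. Since $c$ is large and separating, $T$ has a vertex with infinitely many neighbors in the orbit of $o$, and $v$ exists.
\end{proof}

For an invariant complex $\A$ and a piece $V$, let $\A_V$ be the set of nonplanar separating vertices of $\A$ having a side contained in $V$. This side may be all of $V$.

\begin{corollary}\label{cor:fill}
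Suppose $\partial V$ and $\A_V$ are nonempty, and $e$ misses all of $\A_V$. Then $e$ misses $\partial V$. If moreover $e$ is nonplanar and $\A_V$ meets $\sph(V)$, then $e\notin\sph(V)$.
\end{corollary}

\begin{proof}
A member of $\A_V$ is either all of $\partial V$, or is large with respect to every boundary sphere. A nonplanar sphere in $\sph(V)$ is large with respect to some boundary sphere. Now apply Lemma~\ref{lem:push}.
\end{proof}

\section{Complexes containing nonseparating spheres}\label{sec:nonsep}

Let $\NS(M)$ be the complex of nonseparating spheres. In this section $\A\supset\NS(M)$, and links are taken in $\A$.

\subsection{Recognizing cut systems}

\begin{lemma}\label{lem:factor}
Let $V$ be a piece of a nonempty finite system. Suppose $V$ has positive rank or has a boundary sphere that does not separate $M$. Then $\A\cap\sph(V)$ is empty or indecomposable. If $V$ is simply connected, this complex is finite or has a vertex of infinite valence.
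\end{lemma}

\begin{proof}
In positive rank use Lemmas~\ref{lem:push}(i) and~\ref{lem:cuts}(ii). In rank zero, choose boundary spheres $y,y'$ joined by a path outside $V$, and let $X=\Omega(V)\setminus\{y,y'\}$. The cuts $S\cup\{y\}$ with $\varnothing\ne S\subsetneq X$ do not separate $M$, and two of them cross when the sets $S$ are incomparable. They form an indecomposable set, since if $S\subsetneq S'$, then $X\setminus S'$ is incomparable with both. Every other cut crosses one of them, as in Lemma~\ref{lem:cuts}. If $X$ is infinite, they have infinite valence.
\end{proof}

In particular, nonseparating vertices have indecomposable links. A \emph{strip} is an infinite, locally finite factor of the link of a nonempty finite simplex whose vertices all have indecomposable links. The complex $\sph(M_{1,2})$ is a line of nonseparating spheres with a leaf attached at each vertex \cite[Section 7]{HKRSU}. So every piece $M_{1,2}$ bounded by nonseparating spheres gives a strip. Such a piece is obtained by tubing the boundary of any $M_{1,1}$ to a nonseparating sphere outside it.

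\begin{lemma}\label{lem:strip}
Every strip is $\A\cap\sph(V)$ for a piece $V\not\cong M_{1,1}$ of positive rank. A vertex is nonseparating if and only if it has indecomposable link and lies in a strip.
\end{lemma}

\begin{proof}
A separating vertex with indecomposable link has a side containing no other vertex of $\A$, and this side is simply connected. Hence the piece $V$ containing a strip satisfies the hypothesis of Lemma~\ref{lem:factor}, which gives the first claim. Suppose such a separating vertex $s$ lies in the strip. Its simply connected side lies in $V$, and the other piece of $V\setminus s$ has positive rank and at least two boundary spheres. So $s$ has infinite valence in the strip, which is impossible. Finally, every nonseparating sphere lies in an $M_{1,1}$, and hence in a strip.
\end{proof}

\begin{lemma}\label{lem:cutsystem}
An isomorphism $\NS(M)\to\NS(M')$ takes cut systems to cut systems.
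\end{lemma}

\begin{proof}
Let $\sigma\subset\NS(M)$ be a set of spheres that pairwise miss. We claim that $\sigma$ is represented by a sphere system if and only if each nonseparating sphere crosses only finitely many of its members. Necessity is clear.

For sufficiency, note that a separating sphere lies in a piece $M_{0,4}$ whose other two spheres do not separate $M$. By \ref{F1}, a sphere missing those two misses the first. So every sphere crosses only finitely many members of $\sigma$. Put the finite subsets of $\sigma$ disjointly in normal form with respect to a locally finite pants decomposition. On each cuff, only finitely many patterns of labeled, co-oriented circles occur up to isotopy. By a diagonal argument we can choose patterns on all cuffs so that those around any one pair of pants come from a single finite subset, containing all members that meet this pair of pants. Gluing the corresponding surfaces gives a locally finite family of disjoint spheres with the walls of $\sigma$. This proves the claim.

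If a system $\sigma\subset\NS(M)$ has a piece of positive rank, then its link contains a strip. Conversely, by Lemma~\ref{lem:strip} a strip contains all nonseparating spheres of some $M_{1,2}$, and so contains two spheres whose minimal intersection has two circles. By \ref{F1} it cannot lie in a simply connected piece. Thus the systems with only simply connected pieces are those with no strip in their link. The cut systems are the minimal ones among them.
\end{proof}

\subsection{Diffeomorphisms from cut systems}

\begin{lemma}\label{lem:star}
Let $f:\NS(M)\to\NS(M')$ be an isomorphism and $\sigma$ a cut system. Then some diffeomorphism $M\to M'$ agrees with $f$ on $\sigma$ and on its link.
\end{lemma}

\begin{proof}
Let $X=\Omega(M\setminus\sigma)$ and $X'=\Omega(M'\setminus f\sigma)$. The link of $\sigma$ consists of the cuts that separate some pair $d^\pm$ with $d\in\sigma$. A cut $c$ separates $d^\pm$ exactly when replacing $d$ by $c$ gives a cut system. We call this replacement an \emph{exchange}. By Lemma~\ref{lem:cutsystem}, $f$ takes the cuts separating $d^\pm$ onto those separating $(fd)^\pm$.

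These cuts form the comparability graph of the nonempty proper clopen subsets of $X_d=X\setminus\{d^\pm\}$. Suppose $|X_d|\geq3$, so that this graph is connected. The neighbors below a vertex and those above it are the factors of its link in this graph, as in Lemma~\ref{lem:factor}. So $f$ either preserves or reverses the order at each vertex, and by connectedness it does the same everywhere. After labeling $(fd)^\pm$ suitably, $f$ preserves the order. Stone duality gives a homeomorphism $\theta_d:X\to X'$ that takes $d^\pm$ to $(fd)^\pm$ and induces $f$ on these cuts. If $|X_d|=2$, such a $\theta_d$ plainly exists.

If $|X|=4$, every cut in the link separates $d^\pm$, and we put $\theta=\theta_d$. Otherwise let $e\in\sigma\setminus\{d\}$. The map $\theta_e^{-1}\theta_d$ fixes the cuts $S\cup\{d^+,e^+\}$ and $S\cup\{d^+,e^-\}$ for all clopen $S\subset X\setminus\{d^\pm,e^\pm\}$. Taking $S=\varnothing$ shows that it fixes $d^+,e^+,e^-$, and then it fixes every $S$. So $\theta=\theta_d$ is independent of $d$. In either case $\theta$ respects the pairs. Realize it by an orientation-preserving diffeomorphism using \ref{F3}, and reglue.
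\end{proof}

\begin{proposition}\label{prop:nonsep}
Every isomorphism $f:\NS(M)\to\NS(M')$ is induced by a diffeomorphism.
\end{proposition}

\begin{proof}
Exhaust $M$ by compact pieces with separating boundary spheres, and choose a cut system $\sigma$ missing all their boundaries. By \ref{F4} applied in these pieces, every nonseparating sphere belongs to a cut system obtained from $\sigma$ by finitely many exchanges. By Lemma~\ref{lem:star} we may assume that $M'=M$ and that $f$ fixes $\sigma$ and its link pointwise. It suffices to show that this property survives the exchange of a sphere $d$ for a sphere $c$.

Let $\theta$ be the homeomorphism inducing $f$ on the link of the new cut system. It preserves the pair $c^\pm$ and the cut $d=U^+\sqcup U^-$, where $c^\pm\in U^\pm$. If there are four ends, the link has two vertices and we are done. Otherwise say $|U^+|\ge3$. The cuts $S\cup\{c^\pm\}$ with $\varnothing\ne S\subset U^\pm\setminus\{c^\pm\}$ miss the old cut system, so $\theta$ fixes them. One of them is properly contained in $U^+$, so $\theta$ does not interchange $U^+$ and $U^-$. Hence $\theta$ fixes $c^\pm$ and every such $S$, and is the identity.
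\end{proof}

\begin{proposition}\label{prop:caseA}
If $\A\supset\NS(M)$ and $\A'$ is admissible, then every isomorphism $f:\A\to\A'$ is induced by a diffeomorphism.
\end{proposition}

\begin{proof}
Take two spheres $d,e$ of a cut system. The spheres $d^+,d^-,e^+$ and the sphere enclosing these three do not separate $M$. They bound an $M_{0,4}$ that contains two crossing nonseparating spheres. Each of these two has a finite flip and an indecomposable link. By Corollary~\ref{cor:flip}, $\A'$ cannot consist of nonplanar separating spheres, so $\A'\supset\NS(M')$. By Lemma~\ref{lem:strip}, $f$ takes $\NS(M)$ onto $\NS(M')$. The diffeomorphism of Proposition~\ref{prop:nonsep} then agrees with $f$ on all of $\A$, by Lemma~\ref{lem:cuts}(iii).
\end{proof}

\section{Traces on a link}\label{sec:traces}

From here through Section~\ref{sec:gluing}, the invariant complexes $\A,\A'$ consist of nonplanar separating spheres, and $f:\A\to\A'$ is an isomorphism.

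An \emph{oriented vertex} is a vertex $b$ together with a side $Q$ for which $\LL=\A\cap\sph(Q)$ is nonempty. By Lemma~\ref{lem:push}(i), these sets $\LL$ are the factors of the link of $b$. Hence $f$ induces a bijection of oriented vertices. Fix one, use the notation of Section~\ref{sec:disks}, and put $N=\hat Q$. We call $b$ \emph{deep} if $W_c$ has positive rank for some $c\in\LL$. In that case $N$ has rank at least two.

\subsection{Maximal traces}

A \emph{trace} is the set of members of $\LL$ that miss a given vertex crossing $b$. Let $\T$ be the set of traces that are maximal under inclusion and indecomposable. This set is defined combinatorially, so $f$ preserves it.

For a disk or primitive loop $X$ in $Q$, let $X^\perp$ be the set of members of $\LL$ that miss $X$. By Lemma~\ref{lem:trace}, every $X^\perp$ is a trace, and every trace lies in some $X^\perp$. Together with Corollary~\ref{cor:fill}, the same lemma shows that for a piece $V\subset Q$ not adjacent to $b$,
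\begin{equation}\label{eq:fill}
\varnothing\neq\A_V\subset X^\perp\quad\Longrightarrow\quad X\text{ misses }\partial V.
\end{equation}

A \emph{tether} is a disk one of whose two spheres is parallel to an isolated end. A \emph{handle} is a piece $K\cong M_{1,2}$ of $Q$ bounded by $b$ and another sphere $k$. A nonseparating disk $D$ and a primitive loop $w$ are \emph{dual} if they lie in a common handle. The primitive loops of that handle are $w^{\pm1}$, and its nonseparating disks are the $w^jD$. Compactly supported diffeomorphisms of $Q$ act transitively on dual pairs, and so on handles, on primitive loops and on nonseparating disks.

\begin{lemma}\label{lem:members}
If $b$ is deep, the traces of nonseparating disks and of primitive loops belong to $\T$; otherwise they are empty. Every other member of $\T$ is the trace of a tether. Each member of $\T$ comes from just one disk or primitive loop, up to orientation.
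\end{lemma}

\begin{proof}
Emptiness is clear when $b$ is not deep. In the first two cases below we assume that $b$ is deep.

\emph{Nonseparating disks.} Let $V$ be the complement in $Q$ of the pair of pants bounded by $b,d_1,d_2$. Then $D^\perp=\A_V$ is nonempty, and it is indecomposable by Lemma~\ref{lem:push}(i). If $X^\perp\supset D^\perp$, then $X$ lies in the pair of pants by \eqref{eq:fill}, so $X=D$.

\emph{Primitive loops.} Let $K$ be a handle containing $w$, and let $V=Q\setminus K$. Then $\varnothing\neq\A_V\subset w^\perp$. Let $w'$ generate $\pi_1K$ based at $k$, and let $G$ be a disk on $k$ in $V$. The slide producing $k'=k(G,w')$ can be supported away from $w$, so $k'$ also bounds a handle containing $w$. If $X^\perp\supset w^\perp$, then $X$ misses $k$ and $k'$ by \eqref{eq:fill}. For any disk in $K$, one of its spheres is nonseparating or equals $k$, and in both cases it crosses $k'$. So $X=w^{\pm1}$.

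If $c_1,c_2\in w^\perp$ are adjacent, choose $K$ missing both. If neither is $k$, Lemma~\ref{lem:push}(i) gives a member of $\A_V$ crossing both. If $c_1=k$, choose $G$ not missing $c_2$; then $k'\in w^\perp$ crosses both. So $w^\perp$ is indecomposable.

\emph{Separating disks.} Suppose $D^\perp\in\T$, and let $V_i$ be the side of $d_i$ away from $b$. Then $D^\perp$ is the join of $\A_{V_1}$ and $\A_{V_2}$, so we may assume $D^\perp=\A_{V_2}$. Unless $V_1$ is a punctured ball, it contains a pair of pants bounded by $d_1,e,e'$. Let $E$ be the disk whose spheres are $e$ and the sphere $e''$ enclosing $e'$ and $d_2$. Let $V\supset V_2$ be the piece beyond $e''$ cut off by these two spheres. Then $D^\perp\subset\A_V\subset E^\perp$, with equality by maximality. This contradicts \eqref{eq:fill}, because $d_1$ crosses $e''$. So $D$ is a tether, and uniqueness follows from \eqref{eq:fill} applied to $V_2$.
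\end{proof}

\subsection{Distinguishing disks from loops}

For a nonseparating sphere $d$ of $N$, let $T_d$ be the tree whose edges are the walls of $d$. The group $B$ acts freely and transitively on these edges. A loop is dual to a wall $D$ of $d$ exactly when it translates $T_d$ by one edge along an axis through $D$. We will also use that
\begin{equation}\label{eq:between}
vD\text{ lies between }D\text{ and }wD\quad\Longrightarrow\quad v\in\pi_1W_c\text{ for all }c\in D^\perp\cap w^\perp .
\end{equation}
Indeed, the base lift of $\hat W_c$ contains $D$ and $wD$, so it contains $vD$, and is therefore preserved by $v$.

Two distinct members of $\T$ \emph{meet} if they intersect. Call $T\in\T$ \emph{tame} if it meets some $T'$ such that only finitely many $T''\in\T$ satisfy $T\cap T''=T\cap T'$. Call $T$ \emph{wild} if it meets some member and is not tame. A deep $b$ is \emph{thin} if every $W_c$ of positive rank is a handle, and \emph{thick} otherwise.

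\begin{lemma}\label{lem:wild}
Among the members of $\T$, traces of loops are wild and traces of tethers are not. Traces of nonseparating disks are wild if $b$ is thin, and tame if $b$ is thick.
\end{lemma}

\begin{proof}
Sliding $b$ along $w$ in $Q$ fixes each member of $w^\perp$. It translates disks by $w$ and conjugates loops by $w$, so every other member of $\T$ has an infinite orbit. Hence $w^\perp$ is wild.

Suppose the trace of a tether $D$ meets $X^\perp\in\T$, and let $c$ be a common member. If $W_c$ is simply connected, then $X$ is a tether to another end and is disjoint from $D$. Otherwise replace $X$ by a nonseparating disk in $W_c$ disjoint from $D$. The two disks span a piece $Z$ with interior that of $M_{0,4}$, such that $V=Q\setminus Z$ is connected and $c\in\A_V\subset D^\perp\cap X^\perp$. As $Z$ contains no loops and finitely many disks, \eqref{eq:fill} shows that $D^\perp$ is tame.

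If $b$ is thin, then the traces of nonseparating disks and primitive loops meet exactly when the objects lie in a common handle. Any two such objects determine the handle, by freeness of the action and Lemma~\ref{lem:disks}(ii). A handle contains infinitely many nonseparating disks and no tether, so traces of nonseparating disks are wild.

Let $b$ be thick. If some $W_c$ has rank at least two, it contains two nonseparating disks spanning an $M_{0,4}$ with connected complement, and we argue as for tethers. Otherwise some $W_c$ has rank one and contains a nonempty set $U$ of ends of $M$. Choose a simply connected piece $Z\subset W_c$ that contains $U$, is bounded by $b$ and two nonseparating spheres $y,y'$, and has connected complement in $Q$. Let $D,E$ be the disks in $Z$ with $D_1=\{y\}$ and $E_1=\{y\}\cup U$. If $D^\perp\cap X^\perp=D^\perp\cap E^\perp$, then $X$ is a disk in $Z$ by \eqref{eq:fill}. So $X_1$ is $U'$ or $\{y\}\cup U'$ for some $U'\subset U$. If $U'\neq U$, then $D$ and $X$ both avoid the piece beyond $y$ and the cut $\{y'\}\cup(U\setminus U')$, whereas $E$ does not miss that cut. This contradicts \eqref{eq:fill}. So there are at most two choices of $X$, and $D^\perp$ is tame.
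\end{proof}

\begin{proposition}\label{prop:phi}
If $b$ is deep, then so is $fb$. The map $f$ takes the traces of primitive loops onto the traces of primitive loops, and there is a bijection $\phi=\phi_b$ of unoriented nonseparating disks with $f(D^\perp)=(\phi D)^\perp$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:wild}, $b$ is deep if and only if $\T$ has a wild member, and thick if and only if some wild member meets a tame one. We characterize disks and loops in each case.

Let $b$ be thick, so that the wild members are the traces of loops. For any other $T\in\T$, count the traces of loops that contain $T\cap w^\perp$. For a tether this number is independent of the primitive loop $w$, since the stabilizer of the tether is transitive on primitive loops. For a nonseparating disk $D$, choose a partial basis $x,v$ of $B$ such that $D$ is an edge of $T_d$ from $o$ to $xo$ and $v$ fixes $o$. For $w=x$ the number is one, by \eqref{eq:fill}. For $w=x^2v$ it is at least two, because $D^\perp\cap w^\perp\subset x^\perp$ by \eqref{eq:between}.

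Let $b$ be thin, and form the graph on the wild members whose edges are the pairs that meet. We claim that $T$ comes from a loop if and only if every edge at $T$ lies in an induced $4$-cycle. Let $d,e$ belong to a cut system of $N$, with dual basis loops $x,x'$. The cuts $\{d^+,e^+\}$ and $\{d^+,e^-\}$ of the base fundamental domain are walls of different spheres, and each is dual to both $x$ and $x'$. This gives an induced $4$-cycle through one dual pair, and hence through every edge at a loop.

Now let $w$ be dual to $D$, and suppose that $D,w^3D,X,X'$ is an induced $4$-cycle. Two loops are never adjacent, and adjacent disks are walls of the same sphere. If $X$ were a loop, then $X'$ and $w^3D$ would both lie on its axis in $T_d$, and would be adjacent. So $X$, and likewise $X'$, is an edge of $T_d$. The segments $[w^3D,X]$, $[X,X']$, $[X',D]$ cover the four edges $D,wD,w^2D,w^3D$, so one of them contains two consecutive ones. This segment lies on the axis of a loop of translation length one, which must be $w^{\pm1}$ because the action on edges is free. So $X$ or $X'$ is adjacent to both $D$ and $w^3D$, a contradiction.
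\end{proof}

\begin{lemma}\label{lem:orbits}
Two nonseparating disks are walls of the same sphere of $N$ if and only if the same holds for their images under $\phi$.
\end{lemma}

\begin{proof}
A \emph{cell} is a nonempty set $D^\perp\cap w^\perp$ with $D$ nonseparating and $w$ primitive. If $D,w$ are dual, then \eqref{eq:fill} shows that their cell is maximal, and that the nonseparating disks whose traces contain it are the $w^jD$. The pairs $(D,wD)$ of this kind connect all edges of $T_d$. So it suffices to show that if a maximal cell $S=D^\perp\cap w^\perp$ lies in $E^\perp$, with $E$ nonseparating, then $E$ is a wall of $d$.

Let $vD$ be the edge following $D$ on the path to $wD$. Either $v$ is dual to $D$, or $v$ fixes an endpoint of $D$. In the second case replace $v$ by a primitive element of the smallest free factor containing it. By \eqref{eq:between} and maximality, $S=D^\perp\cap v^\perp$. The dual case is done.

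In the second case, for $c\in S$ the piece $W_c$ contains a piece $K\cong M_{2,2}$ that contains $D$ and $v$, bounded by $b$ and a sphere $k$. Let $v'$ generate $\pi_1(\hat K\setminus d)$ based at $k$, and let $G$ be a disk beyond $k$. The slide producing $k(G,v')$ can be supported away from $D$ and $v$. So $E$ misses $k$ and $k(G,v')$ by \eqref{eq:fill}. Hence $E$ is a wall of a nonseparating sphere of $\hat K\cong M_{2,1}$ that misses $v'$.

There is only one such sphere. Indeed, the stabilizer of $v'$ in $\Aut\langle x,v'\rangle$ is transitive on them, where $x$ is dual to $d$. This stabilizer consists of the maps $x\mapsto v'^ix^{\pm1}v'^j$, all of which preserve $d$.
\end{proof}

\section{A proof of the main theorem}\label{sec:proof}

\subsection{Lines}

Let $b$ be deep and let $D$ be a nonseparating disk in $Q$. The \emph{line} $L_D$ is the set of oriented vertices $b(D,\gamma)$, $\gamma\in A$, each oriented by the image of $Q$ under the slide. Oriented vertices on a common line are \emph{collinear}.

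\begin{lemma}\label{lem:lines}
$f(L_D)=L_{\phi D}$.
\end{lemma}

\begin{proof}
It suffices to show that $L_D$ is the set of deep oriented vertices at which the set $D^\perp$ is the trace of a nonseparating disk. Members of $L_D$ have this property, since the slides fix $D^\perp$. Conversely, suppose $D^\perp=(D')^\perp$ for such a disk $D'$ at $b'$. Write this set as $\A_V=\A_{V'}$, as in Lemma~\ref{lem:members}. Corollary~\ref{cor:fill} gives $V\subset V'$ and $V'\subset V$. So $b'$ bounds a pair of pants with $d_1,d_2$ in $M\setminus V$. Such a sphere is determined by an arc from $d_1$ to $d_2$, and is some $b(D,\gamma)$.
\end{proof}

We now give coordinates to the oriented vertices joined to $b$ by chains of lines. For a locally constant $u:H\to A$, put $H_u=\{u(p)p:p\in H\}$. We call $u$ a \emph{coordinate} of $b'$ if $H_u$ is a half-space on the chosen side of $b'$, and the adjacent lift of the other side has stabilizer $A$. There is at most one lift with this stabilizer, and the sets $aH$ are disjoint. So a coordinate is unique up to left multiplication by a constant, and it determines $b'$.

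The coordinate of $b(D,\gamma)$ is $1$ on $D_1$ and $\gamma$ on $D_2$. More generally, suppose a nonseparating disk at $b'$ divides $H_u$ into $J_1\sqcup J_2$. Then its line consists of the vertices with coordinates $u'u$, where $u'$ is constant on each of the two sets $\{p:u(p)p\in J_i\}$.

\begin{lemma}\label{lem:triangle}
Let $D,E$ be nonseparating disks that are distinct as unoriented disks, and suppose $b(D,\gamma)$ and $b(E,\delta)$ are collinear, with $\gamma,\delta\ne1$. Then there are unique orientations with $D_2\cap E_2=\varnothing$, and for these $\delta=\gamma^{-1}$. All coordinates on the common line are constant on each of $D_2$, $E_2$ and $D_1\cap E_1$.
\end{lemma}

\begin{proof}
Let $u,v$ be the two coordinates. The function $vu^{-1}$ takes exactly two values. Its values on the sets $D_i\cap E_j$ are $1,\delta,\gamma^{-1},\delta\gamma^{-1}$. If all four sets were nonempty, we would get $\delta=\gamma^{-1}$ and $\delta^2\in\{1,\delta\}$, which is impossible in a free group. So exactly one is empty, and the claims follow.
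\end{proof}

A \emph{pants triple} is a set of three nonseparating walls of $N$ that bound a lift of an embedded pair of pants. Its disks divide $H$ into three sets. Every function that is constant on these three sets is a coordinate, and varying its value on one of them traces out a line.

\begin{lemma}\label{lem:pants}
The image under $\phi$ of a pants triple consists of three walls having half-spaces that partition the end space.
\end{lemma}

\begin{proof}
Let the triple be $D,E,G$, with $H=D_2\sqcup E_2\sqcup G_2$. Let $x\notin L_D$ be a vertex whose coordinate takes three different values on these sets. Varying the value on $G_2$ gives a line through $x$ that meets $L_D$ and $L_E$ away from $b$. Varying the value on $E_2$ gives one that meets $L_D$ and $L_G$ away from $b$.

By Lemmas~\ref{lem:lines} and~\ref{lem:triangle}, each of the pairs $\{\phi D,\phi E\}$ and $\{\phi D,\phi G\}$ generates a partition into three sets on which the coordinate of $fx$ is constant. If these partitions differed, the coordinate would be constant on both half-spaces of $\phi D$. This would give $fx\in L_{\phi D}$. So the partitions agree, and the three walls are the three coarsenings of this partition.
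\end{proof}

Write $D\sq E$ if, for all $\gamma,\delta\neq1$, some oriented vertex other than $b$ is collinear with both $b(D,\gamma)$ and $b(E,\delta)$. By Lemma~\ref{lem:lines}, $\phi$ preserves this relation.

\begin{lemma}\label{lem:square}
Distinct nonseparating spheres $d,e$ of $N$ miss each other if and only if some wall $D$ of $d$ satisfies $D\sq E$ for two different walls $E$ of $e$.
\end{lemma}

\begin{proof}
Suppose $d$ misses $e$. Each of the two lifted pieces of $N\setminus(d\cup e)$ adjacent to $D$ has a wall $E$ of $e$ in its boundary. Then $D,E$ are disjoint disks, say with $D_2\cap E_2=\varnothing$. The vertex with coordinate $\gamma$ on $D_2$, $\delta$ on $E_2$ and $1$ elsewhere shows that $D\sq E$.

For the converse it suffices to prove that if $D\sq E$, then no $gD$ with $1\neq g\in B$ crosses $E$. This assertion is symmetric in $D$ and $E$, and applying it to two walls of $e$ shows that no wall of $e$ crosses $D$.

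Take $\delta=\gamma^3$, let $u,v$ be the coordinates of $b(D,\gamma),b(E,\delta)$, and let $z$ be the coordinate of the fourth vertex. Then $z$ is nonconstant, and $z=u'u=v'v$, where $u',v'$ take at most two values each. If $z$ takes a common value on $E_1$ and $E_2$, then its values lie in a set $\{a,a\delta,a\delta^2\}$. If it takes a common value on $D_1$ and $D_2$, they lie in a set $\{a',a'\gamma,a'\gamma^2\}$. These cannot both hold. By symmetry, assume that $z(E_1)\cap z(E_2)=\varnothing$.

Let $J_1\sqcup J_2=D_1\sqcup\gamma D_2$ be the disk at $b(D,\gamma)$ whose line contains the fourth vertex. Its spheres miss $b(D,\gamma)$, so neither $J_i$ crosses $g(D_1\sqcup\gamma D_2)$. Now restrict all sets to $\Omega(N)\subset H$. Then $J_1,J_2$ partition $D_1$, the function $z$ is constant on each, and neither crosses the wall $gD$.

Suppose $gD$ crosses $E$. We may assume $D$ was oriented so that $gD$ has a half-space $S\subsetneq D_1$. As $S$ meets $E_1$ and $E_2$, it meets $J_1$ and $J_2$. Some $J_i$ is not contained in $S$, and this $J_i$ crosses $S$, a contradiction.
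\end{proof}

\subsection{Constructing a diffeomorphism on one side}

\begin{proposition}\label{prop:local}
Let $b$ be deep, and let $Q'$ be the chosen side of $fb$. There is a diffeomorphism $h_b:Q\to Q'$ that induces $\phi_b$. It agrees with $f$ on every $c\in\LL$ for which $W_c$ has positive rank.
\end{proposition}

\begin{proof}
Let $N'=\hat Q'$. By Lemmas~\ref{lem:orbits} and~\ref{lem:square}, $\phi$ descends to an isomorphism $\NS(N)\to\NS(N')$. By Proposition~\ref{prop:nonsep} this is induced by a diffeomorphism. Composing $\phi$ with a lift of its inverse gives a permutation $\psi$ of the nonseparating walls of $N$ that takes each wall to a wall of the same sphere. We show that $\psi$ is induced by a lift of a diffeomorphism.

The image under $\psi$ of a pants triple bounds a compact region, by Lemma~\ref{lem:pants}. This region is a finite tree of lifted pieces of the system formed by the three underlying spheres. Each of these pieces has at least three boundary spheres, so the region is a single lifted pair of pants. Thus $\psi$ preserves pants triples.

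Suppose $N\not\cong M_{2,0}$, and write $\psi(D)=t_DD$ with $t_D\in B$. Three spheres bound at most one pair of pants, so $t_D$ is constant on each pants triple. If $d\cup e$ has connected complement, then a wall of $d$ and a wall of $e$ that bound a common lifted piece belong to a pants triple. So $t_D$ is constant on all walls of $d\cup e$. Such pairs connect all nonseparating spheres \cite[Proposition 3.1]{Ha}. Hence $\psi$ is a deck transformation.

Suppose $N\cong M_{2,0}$. The hyperelliptic involution fixes every nonseparating sphere, and interchanges the two pairs of pants bounded by any three disjoint ones. Its lifts, together with $B$, form a group $B^\pm$. For each such system, $B^\pm$ acts simply transitively on the vertices of the dual trivalent tree. It is therefore the full group of automorphisms of this tree that preserve the labeling of edges by spheres. So $\psi$ agrees on this tree with an element of $B^\pm$. An element of $B^\pm$ is determined by its action on the walls of one sphere, and $\NS(N)$ is connected. Hence $\psi\in B^\pm$.

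Thus $\phi$ is induced by a lift of a diffeomorphism $N\to N'$. After an isotopy this lift matches the base balls, and restriction gives $h_b$. Finally, $h_b(c)$ and $f(c)$ miss the same nonseparating disks, so Lemma~\ref{lem:disks}(ii) applies.
\end{proof}

\subsection{Gluing}\label{sec:gluing}

An ordered edge $(b,c)$ of $\A$ divides $M$ into pieces $P,W,C$, with $\partial P=b$ and $\partial C=c$. Orient $b$ and $c$ toward each other, and call the edge \emph{deep} if $W$ has positive rank. Let $\mathcal G$ be the group of compactly supported diffeomorphisms of $M$. Let $\mathcal G_b$ and $\mathcal G_c$ be the subgroups supported in $W\cup C$ and $P\cup W$.

\begin{lemma}\label{lem:generate}
For a deep edge, the following hold modulo trivial diffeomorphisms.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal G$ is generated by $\mathcal G_b$ and $\mathcal G_c$.
\item $\mathcal G_c$ is generated by elements that fix $b$, or take it to $b(D,\gamma)$ with $D$ a disk in $W$ and $\gamma\in\pi_1P$, or take it to $b(E,w)$ with $E$ a disk in $P$ and $w\in\pi_1W$.
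\end{enumerate}
\end{lemma}

\begin{proof}
Apply \ref{F4} in a large compact piece of $M$, respectively of $P\cup W$, with a cut system missing $b$ and $c$. This gives (ii). For (i), the only generators outside $\mathcal G_b\cup\mathcal G_c$ slide a sphere of $P$ along a basis loop $x$ of $C$, or the reverse. Take a basis loop $t$ in $W$. Up to inversion, the Nielsen move $y\mapsto yx$ is a commutator of the moves $y\mapsto yt$ and $t\mapsto tx$, each of which lies in one of the two subgroups.
\end{proof}

\begin{lemma}\label{lem:components}
A component of $\A$ that contains a deep edge is invariant. If the component of $b$ has no deep edge, $D$ is nonseparating and $\gamma\neq1$, then the spheres $b(D,\gamma^j)$ lie in distinct components.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:generate}(i). Along edges that are not deep, the set of free loops that can be homotoped off the sphere does not change. The slide producing $b(D,\gamma^j)$ does change this set when $j\neq0$, because it takes a loop dual to $D$ to a cyclically reduced word of length two in $A*B$.
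\end{proof}

\begin{lemma}\label{lem:glue}
For a deep edge there is a diffeomorphism $h_{b,c}:M\to M'$ that agrees, up to trivial diffeomorphisms, with $h_b$ on $W\cup C$ and with $h_c$ on $P\cup W$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:local} we may assume that $h_b$ and $h_c$ preserve orientation, and that both take $W$ onto the piece between $fb$ and $fc$. If $D$ is a nonseparating disk on $b$ in $W$, then $h_c$ agrees with $f$ on $L_D$. Hence $L_{h_cD}=f(L_D)=L_{h_bD}$, and $h_cD=h_bD$. By Lemma~\ref{lem:disks}(i), $h_b^{-1}h_c$ is trivial on $W$. Now glue $h_c|_P$ to $h_b$.
\end{proof}

\begin{proposition}\label{prop:orbit}
For a deep edge, $h_{b,c}$ agrees with $f$ on the whole orbit $\mathcal Gb$.
\end{proposition}

\begin{proof}
We show that $h_{sb,sc}$ is independent of $s\in\mathcal G$, up to trivial diffeomorphisms. By Lemma~\ref{lem:generate} and the symmetry between $b$ and $c$, it suffices to compare $h_{b,c}$ with $h_{b',c}$, for an arbitrary deep edge and $b'$ as in part (ii) of that lemma. The map $g=h_{b,c}^{-1}h_{b',c}$ is trivial on $P\cup W$, since both factors agree there with $h_c$. By Lemma~\ref{lem:disks}(i), it remains to show that $g$ fixes each oriented nonseparating disk $G$ on $c$ in $C$.

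\emph{Case 1: $b'=b(E,w)$.} The support of this slide meets $W$ in a neighborhood of an arc. By general position there is a loop $w'$ in $W$, based at $c$, that misses $b'$. By Proposition~\ref{prop:local}, applied at $b$ and at $b'$, both diffeomorphisms agree with $f$ on $c(G,w')$. So $c(gG,w')=c(G,w')$, and $gG=G$.

\emph{Case 2: $b'=b(D,\gamma)$ with $D$ nonseparating.} Join $c$ to $b$ by an arc in $W$ missing $D$. This selects a lift of $c$, and we orient $D$ so that $G_2\subset D_1$. Extending $G$ along the arc gives a disk $E$ on $b$ with $E_2=G_2$. The disks $D,E$ belong to a pants triple. So $b$, $b'$ and $b''=b(E,\gamma^{-1})$ are pairwise collinear, on three distinct lines.

By Lemma~\ref{lem:triangle}, $b''$ is the only point of $L_E\setminus\{b\}$ collinear with $b'$. The maps $h_{b,c}$ and $f$ agree on $b$ and $b'$, and take $L_E$ to the same line. Hence they agree on $b''$. Interchanging $b$ and $b'$ shows that $h_{b',c}$ also agrees with $f$ on $b''$. So $b(gE,\gamma^{-1})=b(E,\gamma^{-1})$, and $gG=G$.

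\emph{Case 3: $b'=b(D,\gamma)$ with $D$ separating.} Choose a nonseparating disk $E$ in $W$ disjoint from $D$, and orient both so that $D_2\cap E_2=\varnothing$. Sliding $D_2\sqcup E_2$ by $\gamma$ and then $E_2$ back by $\gamma^{-1}$ takes $b$ to $b'$. Both steps are covered by Case 2.
\end{proof}

\subsection{Conclusion}

\begin{lemma}\label{lem:faithful}
A diffeomorphism that fixes every vertex of an admissible complex fixes every sphere.
\end{lemma}

\begin{proof}
If the complex contains $\NS(M)$, use Lemma~\ref{lem:cuts}(iii). Otherwise it has a deep edge $(b,c)$, by Lemma~\ref{lem:components}. The diffeomorphism fixes all traces at $b$ and $c$, and so all nonseparating disks there, by Lemma~\ref{lem:members}. By Lemma~\ref{lem:disks}(i) it is trivial on $W\cup C$ and on $P\cup W$, and hence on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:caseA}, applied to $f$ or $f^{-1}$, we may assume that $\A$ and $\A'$ are connected and consist of nonplanar separating spheres. Then $\A$ has a deep edge, by Lemma~\ref{lem:components}. By Proposition~\ref{prop:orbit}, after composing with a diffeomorphism we may assume that $M'=M$ and that $f$ fixes some $\mathcal G$-orbit pointwise. Let $\mathcal O$ be the union of all such orbits.

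Let $x\in\A$ be adjacent to some $b\in\mathcal O$, and let $V,V^*$ be the sides of $x,fx$ that contain $b$. The members of $\mathcal O_V$ miss $x$, so they miss $fx$. Corollary~\ref{cor:fill} gives $V\subset V^*$. By symmetry $V=V^*$, so $fx=x$. The same applies to all translates of $x$, so $x\in\mathcal O$. As $\A$ is connected, $f$ is the identity.

Assertion (i) follows from \ref{F3}. For (ii), the stabilizer of $\A$ is a closed subgroup of $\Map(\G)$ by \ref{F5}, and its restriction map to $\Aut(\A)$ is continuous for the permutation topology. This map is surjective by the above, and injective by Lemma~\ref{lem:faithful} and \ref{F5}. A continuous bijective homomorphism of Polish groups is a homeomorphism.
\end{proof}

\section{Disconnected complexes and planar spheres}\label{sec:sharp}

\subsection{Non-rigidity of disconnected complexes}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
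If $\A$ is connected, apply Theorem~\ref{thm:main}. Suppose it is disconnected. Then it contains no nonseparating sphere, because $\NS(M)$ is connected and every sphere misses one of its vertices.

Suppose first that every component has a deep edge. By Lemma~\ref{lem:components} each component is admissible. Choose a slide that moves some sphere, and let it act on one component while fixing the others. By Lemma~\ref{lem:faithful} this automorphism is nontrivial and is not induced by a diffeomorphism.

Otherwise Lemma~\ref{lem:components} gives spheres $b_j=b(D,\gamma^j)$ in distinct components. Use powers of the slide to permute the components of $b_2,b_3,b_4$ cyclically, and fix all other vertices. If a diffeomorphism $h$ induced this automorphism, then $h^2$ would fix $b$, its sides, and $b_1$. It would then fix $(D,\gamma)$ up to reversal, and so fix $b_2$. But $h^2b_2=b_4$.
\end{proof}

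\subsection{Complexes with planar spheres}\label{sec:planar}

The restriction on planar spheres in Theorem~\ref{thm:sharp} cannot be dropped. Let $\G$ have rank two and five ends, and let $\A$ consist of the planar spheres that cut off two ends. Such a sphere surrounds an arc between the two ends. By general position, two of them are adjacent exactly when their pairs of ends are disjoint. So $\A$ is connected. The infinitely many vertices with a given pair of ends can be permuted arbitrarily, and $\Aut(\A)$ is uncountable, while $\Map(\G)$ is countable.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $V$ be a side of a separating sphere. If $V$ is an $M_{1,1}$ or a twice-punctured ball, it contains no essential separating sphere. Otherwise its separating spheres form an indecomposable set, as we now check.

In positive rank, the large ones do so by Lemma~\ref{lem:push}(i). Any other one crosses a nonseparating sphere of $V$ by Lemma~\ref{lem:cuts}(ii), and hence crosses the boundary of an $M_{1,1}$ around that sphere. In rank zero, name each cut by its part away from $\partial V$. Two disjoint parts are both crossed by the union of a nonempty proper clopen subset of each. Two nested parts $U\subsetneq U'$ are both crossed by the union of such a subset of $U$ with the ends of $V$ outside $U'$.

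So a vertex has indecomposable link exactly when it bounds an $M_{1,1}$ or a twice-punctured ball. Vertices of the first kind have no finite flip, by Corollary~\ref{cor:flip}. A vertex of the second kind has one: it lies in a simply connected piece with two ends and two separating boundary spheres, and this piece contains only three spheres. Hence an isomorphism $f$ preserves the spheres that bound an $M_{1,1}$.

A separating sphere is nonplanar exactly when it bounds an $M_{1,1}$, or its link has two factors that each contain such a sphere. So $f$ restricts to an isomorphism of the nonplanar parts. In rank at least three, the spheres bounding an $M_{1,1}$ form one orbit, which has a deep edge. The nonplanar parts are therefore connected, by Lemma~\ref{lem:components}, and Theorem~\ref{thm:main} gives a diffeomorphism that agrees with $f$ on them. A planar sphere misses a nonseparating sphere $d$ exactly when it misses the boundary of some $M_{1,1}$ containing $d$. By Lemma~\ref{lem:cuts}(iii), the diffeomorphism agrees with $f$ on planar spheres as well.
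\end{proof}

An affirmative answer to the following question would unify Theorems~\ref{thm:main} and~\ref{thm:sep}.

\begin{question}
Consider invariant complexes whose nonplanar vertices span a connected subcomplex, and in which every planar vertex has a nonplanar neighbor. In rank at least two, is every isomorphism between such complexes induced by a diffeomorphism?
\end{question}

\begin{thebibliography}{HKRSU}

\bibitem[AB]{AB} Y. Algom-Kfir and M. Bestvina, \textit{Groups of proper homotopy equivalences of graphs and Nielsen realization}, arXiv:2109.06908.

\bibitem[AS]{AS} J. Aramayona and J. Souto, \textit{Automorphisms of the graph of free splittings}, Michigan Math. J. 60 (2011), 483--493.

\bibitem[BL]{BL} E. A. Bering IV and C. J. Leininger, \textit{Finite rigid sets in sphere complexes}, arXiv:2204.02204.

\bibitem[BrL]{BrL} B. Branman and R. A. Lyman, \textit{The complex of cuts in a Stone space}, preprint, 2024.

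\bibitem[BM]{BM} T. Brendle and D. Margalit, \textit{Normal subgroups of mapping class groups and the metaconjecture of Ivanov}, J. Amer. Math. Soc. 32 (2019), 1009--1070.

\bibitem[Do]{Do} T. A. Dowling, \textit{A class of geometric lattices based on finite groups}, J. Combin. Theory Ser. B 14 (1973), 61--86.

\bibitem[Ga]{Ga} S. Gadgil, \textit{Embedded spheres in $S^2\times S^1\#\cdots\#S^2\times S^1$}, arXiv:math/0410047.

\bibitem[GP]{GP} S. Gadgil and S. Pandit, \textit{Algebraic and geometric intersection numbers for free groups}, arXiv:0809.3109.

\bibitem[Ha]{Ha} A. Hatcher, \textit{Homological stability for automorphism groups of free groups}, Comment. Math. Helv. 70 (1995), 39--62.

\bibitem[HV]{HV} A. Hatcher and K. Vogtmann, \textit{Homology stability for outer automorphism groups of free groups}, Algebr. Geom. Topol. 4 (2004), 1253--1272.

\bibitem[HKRSU]{HKRSU} T. Hill, M. C. Kopreski, R. Rechkin, G. Shaji and B. Udall, \textit{Automorphisms of the sphere complex of an infinite graph}, arXiv:2410.06531.

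\bibitem[HW]{HW} C. Horbez and R. D. Wade, \textit{Commensurations of subgroups of $\Out(F_N)$}, arXiv:1901.07433.

\bibitem[Iv]{Iv} N. V. Ivanov, \textit{Fifteen problems about the mapping class groups}, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006, 71--80.

\bibitem[La]{La} F. Laudenbach, \textit{Sur les $2$-sph\`eres d'une vari\'et\'e de dimension $3$}, Ann. of Math. 97 (1973), 57--81.

\bibitem[Pa]{Pa} S. Pandit, \textit{The complex of non-separating embedded spheres}, arXiv:1204.0338.

\bibitem[Pu]{Pu} A. Putman, \textit{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. 54 (2008), 287--301.

\bibitem[Ud]{Ud} B. Udall, \textit{The sphere complex of a locally finite graph}, arXiv:2407.07976.

\end{thebibliography}

\end{document}
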